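# Quantum Chern characters for small quantum $K$-rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether the Chern character of a smooth projective variety lifts to a ring homomorphism from the small quantum $K$-ring to the small quantum cohomology ring. We construct such a lift, which is an isomorphism, whenever the algebraic cohomology classes are generated by divisors. We also give an obstruction in terms of the tangent bundle. As a result, a lift exists for every variety of dimension at most three, and fails to exist for some variety in each higher dimension. The proofs use multiplicative line bundle classes, analogous to the line bundles of the semi-infinite flag manifold, and a Nakayama-type argument.

## 1. Introduction

Let $X$ be a smooth complex projective variety. The Chern character identifies the rational $K$-ring of $X$ with its even cohomology ring. Each ring has a deformation over the Novikov variables $Q_1,\dots,Q_r$: the *small quantum $K$-ring* $QK(X)$ of Givental [G1] and Lee [L], and the *small quantum cohomology ring* $QH(X)$. We ask whether the Chern character deforms with them.

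The case $X=\mathbb P^n$ shows what to expect. Here $(1-[\mathcal O(-1)])^{n+1}=Q$ in $QK(X)$ and $h^{n+1}=Q$ in $QH(X)$. Hence
$$[\mathcal O(-1)]\mapsto e^{-h},\qquad Q\mapsto Q\left(\frac{1-e^{-h}}{h}\right)^{n+1}\tag{1.1}$$
is a ring isomorphism, which does not fix $Q$. Accordingly, a *quantum Chern character* is a continuous $\mathbb Q$-algebra homomorphism $QK(X)\to QH(X)$ whose classical limit is the Chern character. We call it *strict* if it sends each $Q_i$ to $Q_i$ times a unit.

Givental and Tonita ([GT]) proved a Hirzebruch–Riemann–Roch theorem relating the genus zero invariants of the two theories. It identifies the *big* quantum rings after a change of parameters (cf. [IMT]). This change moves the origin, so it does not identify the small rings. Ke, Li, and Song ([KLS]) took up the problem for the small rings, and constructed quantum Chern characters for projective spaces and incidence varieties. To our knowledge, neither a general existence theorem nor a counterexample was known. We prove both.

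**Theorem 1** (= Theorem 3.1). *If the algebraic classes in $H^*(X;\mathbb Q)$ are generated by divisors, then $X$ has a strict quantum Chern character, and it is an isomorphism. This applies to all varieties of dimension at most three, all toric varieties, and all flag manifolds $G/B$. The conclusion also holds for complete intersections in projective space.*

**Theorem 2** (= Theorem 3.2). *If $QH(X)$ is reduced and $X$ has a strict quantum Chern character, then $\operatorname{ch}_k(T_X)$ lies in the ideal generated by divisors for $k=2$ and for all odd $k$.*

**Theorem 3** (= Theorem 3.3).

1. *Quantum Chern characters exist for all smooth projective varieties of dimension $d$ if and only if $d\le3$.*
2. *$\operatorname{Gr}(k,n)$ has a quantum Chern character if and only if $k\in\{1,n-1\}$ or $(k,n)=(2,4)$.*
3. *For the symplectic Grassmannian $X=\operatorname{IG}(2,2n)$ with $n\ge3$, the ring $QK(X)$ is reduced. Since $QH(X)$ is not, the two rings are not even abstractly isomorphic.*

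For $G/B$ we also give a torus-equivariant formula (Theorem 3.4). There is a gap between the conditions of Theorems 1 and 2, and we do not classify all varieties having a quantum Chern character.

Our method has two features in common with the proof of the type $C$ quantum $K$-theoretic Whitney relations by Kouno ([Kou]; see also [MNS, BHIKY]). There, Kato's isomorphism [Ka] replaces line bundles on the flag manifold with line bundles on the semi-infinite flag manifold, which multiply without quantum corrections. Nakayama's lemma, in the form of [GMSXZZ], then lifts classical statements to the quantum ring.

For general $X$, the shift operators of [GT, IMT] provide classes $\mathbf L\in QK(X)$ with the same multiplicative property. Their logarithms measure the dependence of the quantum product on the Novikov variables. To prove Theorem 1, we connect $QK(X)$ to $QH(X)$ by a family of rings. By Nakayama's lemma, the direction of this family is a polynomial in the logarithms. An identity of Hertling and Manin ([HM]) then lets us absorb the deformation into the Novikov variables, as in Moser's method. A related use of divisor generation appears in [G3]. To prove Theorem 2, we compute a primitive of $\sum_i\log\mathbf L_i\,d\log Q_i$.

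Section 2 fixes notation, and Section 3 states the results precisely. In Section 4, we study the classes $\mathbf L$. The existence and non-existence results are proved in Sections 5 and 6, respectively. Appendix A contains a computation for the flag manifold of $\mathrm{SL}_4$.

## 2. Preliminaries

### 2.1. Notation

Set $H:=H^{\mathrm{ev}}(X;\mathbb Q)$ and $K:=K^0_{\mathrm{top}}(X)\otimes\mathbb Q$. Let $\mu$ be the operator acting on $H^{2k}$ by $k$.

Fix nef line bundles $L_1,\dots,L_r$ such that the classes $p_i:=c_1(L_i)$ form a basis of $\mathrm{NS}(X)_{\mathbb Q}$. If the nef cone is spanned by an integral basis, we use that basis. Set
$$\Lambda:=\mathbb Q[[Q_1,\dots,Q_r]],\quad \mathfrak q:=(Q_1,\dots,Q_r),\quad Q^\beta:=\prod_iQ_i^{p_i\cdot\beta},\quad \partial_i:=Q_i\frac{\partial}{\partial Q_i}.$$

Write $\log\frac{x}{1-e^{-x}}=\sum_{k\ge1}\gamma_kx^k/k!$. Then $\gamma_k=-B_k/k$, where $B_k$ is the Bernoulli number. Thus $\gamma_k\neq0$ exactly when $k=1$ or $k$ is even. Set
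$$\theta:=\sum_{k\ge2}\gamma_{k-1}\operatorname{ch}_k(T_X)\in H^{\ge4}.\tag{2.1}$$

### 2.2. Quantum cohomology

Let $*_\sigma$ be the big quantum product with parameter $\sigma\in H$, so that $QH(X)=(H[[Q]],*_0)$. We denote by $\nabla_u$ the derivative in $\sigma$ in the direction $u\in H$.

The trilinear map $C(u,a,b):=\nabla_u(a*_\sigma b)$ is symmetric, vanishes modulo $\mathfrak q$, and vanishes for $u=1$. Set $E:=c_1(X)+\sigma-\mu\sigma$. For $a,b\in H$, the divisor and dimension axioms give
$$\partial_i(a*_\sigma b)=C(p_i,a,b),\tag{2.2}$$
$$C(E,a,b)=\mu a*_\sigma b+a*_\sigma\mu b-\mu(a*_\sigma b).\tag{2.3}$$

For Poincaré dual bases $\{\phi_j\}$ and $\{\phi^j\}$, define
$$M(\sigma)a:=a+\sum_{n,\beta,j}\frac{Q^\beta}{n!}\Big\langle a,\sigma,\dots,\sigma,\frac{\phi_j}{-z-\psi}\Big\rangle_{0,n+2,\beta}\phi^j .$$
This fundamental solution satisfies
$$M|_{Q=0}=e^{-\sigma/z},\qquad -z\nabla_uM=M\circ(u*_\sigma),\qquad p_iM-z(\partial_iM)=M\circ(p_i*_\sigma).\tag{2.4}$$

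In each Novikov degree, $*_\sigma$ and $M$ are polynomial in the $H^{\ge4}$-component of $\sigma$, by the dimension axiom. Hence we may substitute for $\sigma$ any power series whose constant term lies in $H^{\ge4}$.

### 2.3. The quantum $K$-ring

Let $\star_t$ be the big quantum $K$-product with parameter $t\in K$, so that $QK(X)=(K[[Q]],\star_0)$. For $a\in K$, we also write $\nabla_a$ for the derivative in $t$.

Let $\{\Phi_j\}$ and $\{\Phi^j\}$ be dual bases for the pairing $\chi(X,a\otimes b)$, and let $\mathbb L$ be the cotangent line. The $J$-function is
$$J(t,q):=1-q+t+\sum_{n,\beta,j}\frac{Q^\beta}{n!}\Big\langle t,\dots,t,\frac{\Phi_j}{1-q\mathbb L}\Big\rangle^K_{0,n+1,\beta}\Phi^j.$$
Its coefficients are rational in $q$. Define the operator $\mathsf T$ by $\mathsf Ta:=\nabla_aJ$. By [G1, L] (see also [IMT, §2]),
$$J|_{Q=0}=(1-q)e^{t/(1-q)},\qquad (1-q)\nabla_a\mathsf T=\mathsf T\circ(a\star_t).\tag{2.5}$$

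### 2.4. Algebraic classes

Let $\Gamma$ be a group of monodromy operators of a smooth projective family with fiber $X$, and assume that $\Gamma$ fixes every $p_i$. The trivial group is allowed. Let $D\subset H$ be the graded subring of $\Gamma$-invariant classes of algebraic cycles. It contains the $p_i$ and the Chern classes of $X$.

Virtual fundamental classes and virtual structure sheaves are algebraic, and the invariants are deformation invariant. Hence:

- **(D1)** for $\sigma,a,b\in D$, the coefficients of $a*_\sigma b$ and $M(\sigma)a$ lie in $D$;
- **(D2)** the coefficients of $\operatorname{ch}J(0,q)$ lie in $D\otimes\mathbb Q(q)$.

### 2.5. Flag manifolds

Let $G$ be simple and simply connected, with Borel subgroup $B$, maximal torus $T\subset B$, and Weyl group $W$. For $w\in W$, let $\mathcal O^w$ and $\sigma^w$ be the $T$-equivariant $K$-class and cohomology class of $\overline{Bww_\circ B/B}$, where $w_\circ$ is the longest element.

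The Schubert varieties $Y_{wt_\lambda}$ of the affine Grassmannian $\mathrm{Gr}_G$ are indexed by minimal coset representatives $wt_\lambda$, where $\lambda$ is an antidominant element of the coroot lattice. We equip $K^T(\mathrm{Gr}_G)$ and $H^T_*(\mathrm{Gr}_G)$ with their Pontryagin products. By [Ka] and [LS], the maps
$$\kappa:[\mathcal O_{Y_{wt_\lambda}}]\mapsto Q^\lambda\mathcal O^w,\qquad \kappa':[Y_{wt_\lambda}]\mapsto Q^\lambda\sigma^w\tag{2.6}$$
are algebra homomorphisms to the quantum rings $K_T(G/B)[Q^{\pm1}]$ and $H_T^*(G/B)[Q^{\pm1}]$. They become isomorphisms after we invert the classes of $Y_{t_\lambda}$ for regular $\lambda$.

## 3. Quantum Chern characters

A *quantum Chern character* is a continuous $\mathbb Q$-algebra homomorphism $\operatorname{qch}:QK(X)\to QH(X)$ that maps $\mathfrak q$ into $\mathfrak q\,QH(X)$ and induces $\operatorname{ch}:K\to H$. It is *strict* if $\operatorname{qch}(Q_i)=Q_iu_i$ for units $u_i\in QH(X)$. A strict quantum Chern character is bijective on each $\mathfrak q$-adic graded piece, and hence is an isomorphism.

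### 3.1. Existence and non-existence

**Theorem 3.1.** *Assume that $D$ is generated by $p_1,\dots,p_r$ for some $\Gamma$. Then $X$ has a strict quantum Chern character. If $[T_X]=\sum_an_a[N_a]$ in $K$, with algebraic line bundles $N_a$ and $n_a\in\mathbb Q$, then it can be chosen so that*
$$\operatorname{qch}(Q^\beta)=Q^\beta u_\beta,\qquad u_\beta\equiv\prod_a\operatorname{td}(N_a)^{-n_a(N_a\cdot\beta)}\pmod{\mathfrak q}.\tag{3.1}$$

The assumption holds with trivial $\Gamma$ if $H$ is generated by divisors, as for toric varieties and $G/B$. It holds for $\dim X\le3$ by the hard Lefschetz and Lefschetz $(1,1)$ theorems. For a complete intersection of dimension at least three, take the monodromy group of the universal family. Its invariant classes are the polynomials in the hyperplane class.

**Theorem 3.2.** *Assume that $QH(X)$ is reduced and that $X$ has a strict quantum Chern character. Then $\operatorname{ch}_k(T_X)\in\sum_ip_iH$ for $k=2$ and for all odd $k$.*

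**Theorem 3.3.**

1. *A smooth codimension two linear section $V$ of $\operatorname{Gr}(2,5)$ has no quantum Chern character. Neither does $V\times A$, for an abelian variety $A$ of Picard rank one.*
2. *$\operatorname{Gr}(k,n)$ has a quantum Chern character if and only if $k\in\{1,n-1\}$ or $(k,n)=(2,4)$.*
3. *For $n\ge3$, the ring $QK(\operatorname{IG}(2,2n))$ is reduced, and is not isomorphic to $QH(\operatorname{IG}(2,2n))$.*

### 3.2. The case of flag manifolds

Let $QK_T(G/B)=K_T(G/B)_{\mathbb Q}[[Q]]$ and $QH_T(G/B)=\big(\prod_kH^{2k}_T(G/B;\mathbb Q)\big)[[Q]]$, with their quantum products. Let $\operatorname{Td}$ be the equivariant Riemann–Roch transformation [EG] on $\mathrm{Gr}_G$. For regular antidominant $\lambda$, set
$$\Theta_{w,\lambda}:=Q^{-\lambda}\,\kappa'\big(\operatorname{Td}[\mathcal O_{Y_{wt_\lambda}}]\big).$$

**Theorem 3.4.**1. *There is a continuous ring homomorphism $QK_T(G/B)\to QH_T(G/B)$, equal to $\operatorname{ch}$ on $R(T)$, such that*
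$$Q^\beta\mathcal O^w\mapsto Q^\beta\,\Theta_{w,\lambda+\beta}*\Theta_{e,\lambda}^{-1}$$
*whenever $\lambda$ and $\lambda+\beta$ are regular antidominant. It is strict and lifts the equivariant Chern character.*

2. *For $G=\mathrm{SL}_4$, no quantum Chern character $QK(G/B)\to QH(G/B)$ sends $[\mathcal O(-\varpi_i)]$ to the quantum exponential of its first Chern class for all fundamental weights $\varpi_i$.*

Thus the first formula in (1.1) does not extend to all flag manifolds.

## 4. Multiplicative line bundle classes

### 4.1. Comparison with big quantum cohomology

With $\gamma_{-1}=\gamma_0=0$, set
$$\Delta:=\operatorname{td}(T_X)^{-1/2}\exp\Big(\sum_{m,l\ge0}\gamma_{2m-1+l}\frac{B_{2m}}{(2m)!}\operatorname{ch}_l(T_X)z^{2m-1}\Big).$$
We only use that $\Delta=e^{\theta/z}\Delta_+$ for a unit $\Delta_+\in D[[z]]$.

By [GT], which builds on [CG], the expansion of $\Delta^{-1}\operatorname{ch}J(t,e^z)$ at $z=0$ lies on the Lagrangian cone of cohomological Gromov–Witten theory. By [G2], this cone is the union of the spaces $zM(\sigma)H[[z]]$. We use these results in the following form.

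**Theorem 4.1** ([GT, CG, G2]). *There exist $\tau(t)\in H[[Q,t]]$ with constant term $\theta$, and $g\in H[[z,Q,t]]$, such that in $H((z))[[Q,t]]$,*
$$\operatorname{ch}J(t,e^z)=z\,\Delta\,M(\tau(t))\,g.\tag{4.1}$$

Set $\tau:=\tau(0)$ and $QH_\tau(X):=(H[[Q]],*_\tau)$. The following is the comparison of big rings mentioned in the introduction. We claim no novelty for it, and derive it because we need the base point $\tau$.

**Proposition 4.2.** *The map $\operatorname{Ch}(a):=\nabla_a\tau(t)|_{t=0}$ is a $\Lambda$-algebra isomorphism $QK(X)\to QH_\tau(X)$ that reduces to $\operatorname{ch}$ modulo $\mathfrak q$.*

*Proof.* At $Q=0$, equation (4.1) reads
$$(1-e^z)e^{\operatorname{ch}(t)/(1-e^z)}=z\Delta_+e^{(\theta-\tau(t))/z}g.$$
Since $1/(1-e^z)+1/z$ is regular, $e^{(\tau(t)-\theta-\operatorname{ch}t)/z}$ has no pole at $z=0$. Hence $\tau(t)\equiv\theta+\operatorname{ch}t$ modulo $\mathfrak q$, and $g$ is a unit. In particular, $\operatorname{Ch}\equiv\operatorname{ch}$, so $\operatorname{Ch}$ is bijective.

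Write $*$ for $*_{\tau(t)}$. Differentiating (4.1) and using (2.4), we obtain
$$\operatorname{ch}\circ\,\mathsf T=\Delta\,M(\tau(t))\,R,\qquad Ra:=z\nabla_ag-\nabla_a\tau(t)*g.\tag{4.2}$$
Apply $(1-e^z)\nabla_a$ to (4.2). By (2.4) and (2.5),
$$R(a\star_tb)=\frac{e^z-1}{z}\,\nabla_a\tau(t)*Rb+(1-e^z)(\nabla_aR)b.$$
Setting $z=t=0$ and cancelling $g$ gives $\operatorname{Ch}(a\star_0b)=\operatorname{Ch}(a)*\operatorname{Ch}(b)$. $\square$

**Lemma 4.3.** *We have $\tau\in D[[Q]]$.*

*Proof.* At $t=0$, write $\tau=\sum_d\tau_dQ^d$ and $g=\sum_dg_dQ^d$. Then $\tau_0=\theta\in D$, and $g_0=(1-e^z)/(z\Delta_+)$ is a unit of $D[[z]]$.

Assume that all terms of smaller total degree than $d\ne0$ have coefficients in $D$. By (D1) and (D2), the coefficient of $Q^d$ in (4.1) gives
$$e^{-\theta/z}(zg_d-\tau_dg_0)\in D((z)).$$
Multiply by $e^{\theta/z}$. The constant term in $z$ shows that $\tau_d\in D$, and then $g_d\in D[[z]]$. $\square$

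The same induction, with $H$ in place of $D$ and over the degree in $(Q,t)$, justifies the use of rational coefficients in Theorem 4.1.

### 4.2. Line bundles

Let $L$ be a line bundle with $c_1(L)=\sum_im_ip_i$, and set $\partial_L:=\sum_im_i\partial_i$. With $q=e^z$, the shift operators $\mathsf S_L:=[L]\,q^{-\partial_L}$ satisfy $\mathsf S_{L\otimes L'}=\mathsf S_L\mathsf S_{L'}$. The first assertion below is due to [GT, IMT].

**Proposition 4.4.** *At $t=0$, the operator $\mathsf T^{-1}\mathsf S_L\mathsf T$ is regular at $q=1$, and its value is quantum multiplication by a class $\mathbf L\in QK(X)$. The map $L\mapsto\mathbf L$ is multiplicative, and*
$$\operatorname{Ch}(\log\mathbf L)=P_L:=c_1(L)+\partial_L\tau.\tag{4.3}$$

*Proof.* Under $\operatorname{ch}$, the operator $\mathsf S_L$ becomes $\exp(c_1(L)-z\partial_L)$, which commutes with $\Delta$. By (2.4) and the chain rule,
$$(c_1(L)-z\partial_L)\circ M(\tau)=M(\tau)\circ(P_L*_\tau{}-z\partial_L).$$
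Hence (4.2) gives $\mathsf T^{-1}\mathsf S_L\mathsf T=R^{-1}\exp(P_L*_\tau{}-z\partial_L)R$. At $z=0$, the map $R$ is $\operatorname{Ch}$ followed by multiplication by a unit. The operator therefore specializes to multiplication by $\operatorname{Ch}^{-1}(\exp P_L)$. $\square$

**Remark 4.5.** For $X=G/B$, Kato's isomorphism takes multiplication by $\mathbf L$ to the tensor product with the corresponding line bundle on the semi-infinite flag manifold. Moreover, $\mathbf L=[L]$ for $L=\mathcal O(-\varpi_i)$ ([Ka]). For the line bundles treated in [Kou], the class $[L]$ is $\mathbf L$ times a product of factors $1-Q_j$.

### 4.3. Variation of the quantum product

Let $s$ be a variable, and set
$$\Lambda_s:=\mathbb Q[s][[Q]],\qquad \mathcal A:=(H[s][[Q]],*_{s\tau}),\qquad P_i:=p_i+s\,\partial_i\tau .$$
We write the product of $\mathcal A$ by juxtaposition and evaluate $C$ at $\sigma=s\tau$. At $s=0$ we obtain $QH(X)$ and the classes $p_i$. At $s=1$ we obtain $QK(X)$ and the classes $\log\mathbf L_i$, by Propositions 4.2 and 4.4.

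For an additive operator $\delta$ on $\mathcal A$, set $(d\delta)(a,b):=\delta(ab)-\delta(a)b-a\delta(b)$. Then $d(u\delta)=u\,d\delta$ for $u\in\mathcal A$. Let $\partial_s$ and $\partial_i$ act on coefficients. By (2.2) and the chain rule,
$$d\partial_s=C(\tau,\cdot,\cdot),\qquad d\partial_i=C(P_i,\cdot,\cdot).\tag{4.4}$$

**Lemma 4.6** ([HM]). *For $u,v\in\mathcal A$, we have*
$$C(uv,\cdot,\cdot)=u\,C(v,\cdot,\cdot)+v\,C(u,\cdot,\cdot)+d\big(C(u,v,\cdot)\big).$$

*Proof.* Differentiate $(uv)b=u(vb)$ in the direction $a$, and $(vb)a=v(ab)$ in the direction $u$. This gives
$$C(uv,a,b)+b\,C(u,v,a)=C(u,a,vb)+u\,C(v,a,b),$$
$$C(u,a,vb)+a\,C(u,v,b)=C(u,v,ab)+v\,C(u,a,b).$$
Add the two identities. $\square$

**Corollary 4.7.** *For $F\in\Lambda_s[x_1,\dots,x_r]$, there is a $\Lambda_s$-linear map $\eta:\mathcal A\to\mathfrak q\mathcal A$ such that*
$$C(F(P),\cdot,\cdot)=d\Big(\sum_i\frac{\partial F}{\partial x_i}(P)\,\partial_i+\eta\Big).$$

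*Proof.* The assertion is $\Lambda_s$-linear in $F$. It holds with $\eta=0$ for $F=1$, and for $F=x_i$ by (4.4). If it holds for $F_1$ and $F_2$, then Lemma 4.6 gives it for $F_1F_2$, with
$$\eta=F_1(P)\eta_2+F_2(P)\eta_1+C(F_1(P),F_2(P),\cdot).\qquad\square$$

## 5. The proof of existence

### 5.1. Proof of Theorem 3.1

By (D1), $D[s][[Q]]$ is a subalgebra of $\mathcal A$. By Lemma 4.3, it contains $\tau$ and the $P_i$. It is a finite $\Lambda_s$-module, and its reduction modulo $\mathfrak q$ is spanned by monomials in the $p_i$. By Nakayama's lemma, it is spanned by monomials in the $P_i$.

Since $\theta\in D\cap H^{\ge4}$, we can choose $F_0\in\mathbb Q[x_1,\dots,x_r]$, without constant or linear terms, such that $F_0(p)=\theta$ in $H$. Then $\tau-F_0(P)\in\mathfrak qD[s][[Q]]$. Hence
$$\tau=F(P)\quad\text{for some }F\in\Lambda_s[x_1,\dots,x_r]\text{ with }F\equiv F_0\pmod{\mathfrak q}.$$
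Set $f_i:=(\partial F/\partial x_i)(P)$. By (4.4) and Corollary 4.7, the operator
$$\xi:=\partial_s-\sum_if_i\partial_i-\eta$$
satisfies $d\xi=0$. Thus $\xi$ is a derivation of $\mathcal A$, with $\xi(s)=1$ and $\xi(Q_i)=-f_iQ_i$.

Next we exponentiate $\xi$. The subspaces $\mathfrak q^aH^{\ge2b}[s]+\mathfrak q^{a+1}\mathcal A$, ordered lexicographically in $(a,b)$, give a finite filtration of $\mathcal A/\mathfrak q^n\mathcal A$. The operators $\partial_s$ and $\partial_i$ preserve it. The map $\eta$ raises it. So does multiplication by $f_i$, since the classical limit of $f_i$ lies in $H^{\ge2}$. Hence $\xi$ acts on the graded pieces as $\partial_s$, and is locally nilpotent on $\mathcal A/\mathfrak q^n\mathcal A$ for every $n$.

Therefore $e^\xi$ is a continuous ring automorphism of $\mathcal A$. Since $e^\xi(s-1)=s$, it induces an isomorphism
$$\Psi:QH_\tau(X)=\mathcal A/(s-1)\longrightarrow\mathcal A/(s)=QH(X).$$
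Modulo $\mathfrak q$ we have $\xi=\partial_s$, so $\Psi$ induces the identity on $H$. Also,
$$e^\xi(Q_i)=Q_i\,e^{\xi-f_i}(1),\qquad e^{\xi-f_i}(1)\equiv\exp\Big(-\frac{\partial F_0}{\partial x_i}(p)\Big)\pmod{\mathfrak q}.\tag{5.1}$$
Hence $\operatorname{qch}:=\Psi\circ\operatorname{Ch}$ is a strict quantum Chern character.

For (3.1), set $\varphi(x):=\sum_{k=2}^{\dim X+1}\gamma_{k-1}x^k/k!$, and write $c_1(N_a)=\ell_a(p)$ for linear forms $\ell_a$. By (2.1), we may take $F_0=\sum_an_a\varphi(\ell_a)$. Since $\varphi'(c_1(N_a))=\log\operatorname{td}(N_a)$, formula (5.1) gives (3.1). $\square$

### 5.2. Proof of Theorem 3.4 (1)

The map $\operatorname{Td}$ is semilinear over $\operatorname{ch}:R(T)\to\prod_kH_T^{2k}(\mathrm{pt})$ and commutes with proper pushforward. Hence it sends the $K$-class of each $T$-fixed point of $\mathrm{Gr}_G$ to the homology class of that point. In both theories, these classes multiply according to addition in the coroot lattice, and they span after localization. Since the target is torsion-free, $\operatorname{Td}$ is a ring homomorphism.

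Let $\lambda$ be regular antidominant. If $Y_{vt_\nu}\subset Y_{wt_\lambda}$, then $\nu-\lambda$ is a nonnegative combination of simple coroots. Thus $\Theta_{w,\lambda}\in QH_T(G/B)$.

The classical limit of $\Theta_{w,\lambda}$ consists of the terms with $\nu=\lambda$. These are computed by restriction to the open $G[[z]]$-orbit $U_\lambda\subset Y_{t_\lambda}$. This orbit is an affine bundle over $G/B$, and $Y_{wt_\lambda}\cap U_\lambda$ is the preimage of $\overline{Bww_\circ B/B}$. Therefore
$$\Theta_{w,\lambda}\equiv\operatorname{ch}(\mathcal O^w)\operatorname{td}(T_{U_\lambda})\pmod{\mathfrak q}.\tag{5.2}$$

In particular, $\Theta_{e,\lambda}$ is a unit. By (2.6), the homomorphism $\kappa'\circ\operatorname{Td}$ extends to $K_T(G/B)[Q^{\pm1}]$, where it is given by the stated formula. It sends $K_T(G/B)[Q]$ into $QH_T(G/B)$, and each $Q_i$ to $Q_i$ times a unit. Hence it extends to the completion. By (5.2), its classical limit is $\operatorname{ch}$. $\square$

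Part (2) is proved in Appendix A.

## 6. The proof of non-existence

### 6.1. Proof of Theorem 3.2

We work in $\mathcal B:=QH_\tau(X)$, so that $P_i=\operatorname{Ch}(\log\mathbf L_i)$ and $E=c_1(X)+\tau-\mu\tau$. Let $\mathbb F$ be an algebraic closure of the fraction field of $\Lambda$. Each $\partial_i$ extends uniquely to $\mathbb F$.

The next lemma says that $dE=\sum_iP_i\,d\log Q_i$. It is a form of Dubrovin's description of canonical coordinates ([D]).

**Lemma 6.1.** *If $\mathcal B$ is reduced, then $\partial_i\chi(E)=\chi(P_i)$ for every $\Lambda$-algebra homomorphism $\chi:\mathcal B\to\mathbb F$.*

*Proof.* The algebra $\mathcal B\otimes_\Lambda\mathbb F$ is a product of copies of $\mathbb F$. Take the idempotent $e$ with $\chi(e)=1$ and $ae=\chi(a)e$ for all $a$. Since $\mu p_i=p_i$, we have $\partial_iE=P_i-\mu P_i$. By (4.4) and (2.3),
$$\begin{aligned}\partial_i(Ee)&=(P_i-\mu P_i)e+E\,\partial_ie+C(E,P_i,e)\\&=P_ie+E\,\partial_ie+(P_i-\chi(P_i))\,\mu e.\end{aligned}$$
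The left-hand side equals $(\partial_i\chi(E))e+\chi(E)\partial_ie$. Applying $\chi$ proves the lemma. $\square$

*Proof of Theorem 3.2.* Set $\Psi:=\operatorname{qch}\circ\operatorname{Ch}^{-1}:\mathcal B\to QH(X)$. This is an isomorphism inducing the identity on $H$. In particular, $\mathcal B$ is reduced.

Write $c_1(X)=\sum_im_ip_i$. By (2.2) and (2.3), the grading operator $\mathsf{gr}:=\mu+\sum_im_i\partial_i$ is a derivation of $QH(X)$. Hence $\delta:=\Psi^{-1}\circ\mathsf{gr}\circ\Psi$ is a continuous derivation of $\mathcal B$ that induces $\mu$ on $H$. Since $\Psi(Q_i)=Q_iu_i$, we have
$$\delta(Q_i)=b_iQ_i,\qquad b_i:=\Psi^{-1}\big(m_i+u_i^{-1}\mathsf{gr}(u_i)\big)\in\mathcal B.$$

For each $\chi$, the maps $\chi\circ\delta$ and $\sum_i\chi(b_i)\,\partial_i\circ\chi$ are derivations $\mathcal B\to\mathbb F$. They agree on $\Lambda$ by continuity. They are therefore equal, because $\mathcal B$ is generically étale over $\Lambda$. By Lemma 6.1, $\chi(\delta E)=\chi(\sum_ib_iP_i)$ for all $\chi$. Hence $\delta E=\sum_ib_iP_i$.

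Reducing modulo $\mathfrak q$ and using (2.1), we obtain
$$c_1(X)+\sum_{k\ge2}k(1-k)\gamma_{k-1}\operatorname{ch}_k(T_X)\in\sum_ip_iH.$$
This ideal is graded, and $\gamma_{k-1}\ne0$ for $k=2$ and for odd $k\ge3$. $\square$

### 6.2. Proof of Theorem 3.3

In the examples for (1) and (2), strictness is automatic.

**Lemma 6.2.** *Assume that $r=1$ and $Q\in\mathfrak m^2$, where $\mathfrak m$ is the maximal ideal of $QH(X)$. Then every quantum Chern character is strict.*

*Proof.* The map $\operatorname{qch}$ is surjective modulo $Q$, hence modulo $\mathfrak m^2$. Both rings are complete and local, so it is surjective. Since $\operatorname{ch}$ is injective, the preimage of $(Q)$ is $(Q)$. Thus $\operatorname{qch}(Q)$ generates $(Q)$. $\square$

*Proof of (2).* Projective spaces and the quadric $\operatorname{Gr}(2,4)$ are covered by Theorem 3.1.

Let $2\le k\le n-k$ and $(k,n)\ne(2,4)$. By [ST], $QH(\operatorname{Gr}(k,n))$ is generically semisimple, hence reduced, and $\sigma_{n-k}*\sigma_{1^k}=Q$. By Lemma 6.2, it suffices to contradict Theorem 3.2.

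Let $S$ be the tautological subbundle. The tangent bundle is $S^\vee\otimes(\mathbb C^n/S)$. Hence, modulo products of classes of positive degree,
$$\operatorname{ch}_j(T_X)\equiv\big(n-k-(-1)^jk\big)\operatorname{ch}_j(S^\vee).\tag{6.1}$$
The classes $\operatorname{ch}_j(S^\vee)$ for $1\le j\le k$ generate $H$, with no relations in degrees at most $n-k$. So the right-hand side of (6.1) is indecomposable for $j=2$ if $n\ne2k$, and for $j=3$ if $n=2k\ge6$. This contradicts Theorem 3.2. $\square$

*Proof of (1).* The fourfold $V$ has Picard rank one and index three. By the Lefschetz theorem and $c_4(V)=6$, its cohomology is even, with Betti numbers $1,1,2,1,1$.

Set $u:=3\sigma_{1,1}-2\sigma_2$. Schubert calculus gives $\int_Vh^2u=0$ and $\int_Vu^2=\int_Vh^4=5$. Hence
$$H=\mathbb Q[h,u]/(hu,\;u^2-h^4).$$

The lines of $V$ through a general point are unobstructed. They form a curve in $\mathbb P^1\times\mathbb P^2$ cut out by two divisors of type $(1,1)$. Incidence with $\sigma_{1,1}$ and $\sigma_2$ gives the hyperplane classes of $\mathbb P^1$ and $\mathbb P^2$, which have degrees $1$ and $2$ on this curve. Thus
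$$h*u=(3\cdot1-2\cdot2)Q=-Q.$$

For degree reasons, $u^{*2}-h^{*4}$ is a rational multiple of $Qh$. So the graded ring $(H[Q],*_0)$ is a quotient of
$$\mathbb Q[h,u]/(u^2-ch^2u-h^4)$$
for some $c\in\mathbb Q$. Both rings have Hilbert series $(1+x^2)/(1-x)$, so they are equal. Since $c^2+4\ne0$, this ring is reduced, and so is its completion $QH(V)$.

By (6.1) and the normal bundle sequence, $\operatorname{ch}_2(T_V)\equiv-\sigma_{1,1}$ modulo $h^2$. This class is not a multiple of $h^2$. Lemma 6.2 and Theorem 3.2 show that $V$ has no quantum Chern character.

Finally, rational curves in $V\times A$ lie in fibers over $A$. The quantum rings of $V\times A$ are therefore obtained from those of $V$ by tensoring with the classical rings of $A$ and adjoining a Novikov variable $Q'$. Suppose that $V\times A$ has a quantum Chern character. Restrict it to $QK(V)$, then restrict the values to a fiber and set $Q'=0$. This gives a quantum Chern character for $V$, a contradiction. $\square$

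*Proof of (3).* The variety $X=\operatorname{IG}(2,2n)$ has index $m=2n-1$, and $H$ is generated by $h$ and $c_2(S)$. We work over $\mathbb C$ and use two results of [CMPS], normalized to $Q=1$ by homogeneity:

- the small quantum cohomology ring $A_1$ is the product of $\mathbb C[y]/(y^{n-1})$ and copies of $\mathbb C$;
- the big quantum cohomology ring, over $\mathbb C[[\sigma]]$, is regular.

In particular, $QH(X)$ is not reduced.

Let $o:A_1\to\mathbb C$ be the non-reduced point. The corresponding factor of the big ring has the form
$$\mathbb C[[\sigma]][y]/\big(y^{n-1}+a_1(\sigma)y^{n-2}+\dots+a_{n-1}(\sigma)\big),\qquad a_j(0)=0.\tag{6.2}$$
Since $n-1\ge2$, regularity implies that the linear part $\ell:H_{\mathbb C}\to\mathbb C$ of $a_{n-1}$ is nonzero.

Up to a fixed sign, $\ell(v)$ is the class of the first-order deformation $C(v,\cdot,\cdot)$ in the Harrison cohomology group $T^1(A_1,\mathbb C_o)\cong\mathbb C$. By Lemma 4.6 at $s=0$,
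$$\ell(v*v')=o(v)\ell(v')+o(v')\ell(v).$$
By (2.3), $C(h,\cdot,\cdot)$ is a coboundary, so $\ell(h)=\ell(h^2)=0$. Since $h$ and $c_2(S)$ generate $A_1$, it follows that $\ell(c_2(S))\ne0$.

The variety $X$ is a hyperplane section of $\operatorname{Gr}(2,2n)$. By (6.1), $\operatorname{ch}_2(T_X)\equiv(4-2n)c_2(S)$ modulo $h^2$. Hence $\ell(\operatorname{ch}_2(T_X))\ne0$.

Now put $Q=\epsilon^m$. By homogeneity, $\epsilon^\mu$ identifies $QH_\tau(X)\otimes_\Lambda\mathbb C((\epsilon))$ with the big ring at $Q=1$ and
$$\sigma=\epsilon^{\mu-1}\tau=\tfrac12\,\epsilon\operatorname{ch}_2(T_X)+O(\epsilon^2).$$
At this point, the polynomial in (6.2) is an Eisenstein polynomial over $\mathbb C[[\epsilon]]$. So the corresponding factor is a field, and all other factors have rank one. Therefore $QK(X)\cong QH_\tau(X)$ is reduced. $\square$

## Appendix A. Proof of Theorem 3.4 (2)

Let $S_1\subset\dots\subset S_4$ be the tautological flag. Let $y_j$ be the first Chern class of $(S_j/S_{j-1})^\vee$, and let $Y_j$ be its multiplicative class. In an indeterminate $x$, the relations of [GK] for $QH(X)$ and of [MNS] for $QK(X)$ read
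$$\prod_k(x-y_k)+\sum_{j=1}^3Q_j\prod_{k\ne j,j+1}(x-y_k)+Q_1Q_3=x^4,\tag{A.1}$$
$$\prod_k(x-Y_k)+x\sum_{j=1}^3Q_jY_j\prod_{k\ne j,j+1}(x-Y_k)+x^2Q_1Q_3Y_1Y_3=(x-1)^4.\tag{A.2}$$

Set $a:=(y_1-y_3)(y_1-y_4)$ and $b:=(y_4-y_1)(y_4-y_2)$. Evaluating (A.1) at $y_1$ and $y_4$ gives $Q_1(a+Q_3)=y_1^4$ and $Q_3(b+Q_1)=y_4^4$. Hence $Z:=ab+aQ_1+bQ_3$ satisfies
$$Z^2=(ab)^2+2ab(y_1^4+y_4^4)+(y_1^4-y_4^4)^2.\tag{A.3}$$

Suppose that a quantum Chern character as in Theorem 3.4 (2) exists. By Remark 4.5, it sends $Y_j$ to $e^{y_j}$. Apply it to (A.2), replace $x$ with $e^x$, and divide by $e^{2x}$. We obtain (A.1) with each linear factor $v$ replaced by $\operatorname{sh}v:=e^{v/2}-e^{-v/2}$, and with $Q_j$ replaced by $\operatorname{qch}(Q_j)e^{(y_j-y_{j+1})/2}$.

The computation of (A.3) now gives an element $\widetilde Z\in QH(X)$ with
$$\widetilde Z^2=Z^2+\rho_{10}(y)+(\text{terms of degree at least }12).$$
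Here the right-hand side is that of (A.3) with $\operatorname{sh}$ applied to the linear factors of $a$, $b$, $y_1^4$, and $y_4^4$, and $\rho_{10}$ is its part of degree $10$.

The graded ring $(H[Q],*_0)$ is a domain ([Kos]). Also $Z\ne0$, since $Z=1$ at the solution $y=(0,-1,0,1)$, $Q=(0,\frac12,\frac12)$ of (A.1). Hence the lowest term of $\widetilde Z$ is $\pm Z$, its term of degree $5$ vanishes, and $Z$ divides $\rho_{10}$.

With $i=\sqrt{-1}$, consider the solution $y=(1,-1+i,1-i,-1)$, $Q=(-i,1,-i)$ of (A.1). At this point $a=b=2i$ and $Z=0$. On the line $\epsilon y$, the modified right-hand side of (A.3) is
$$N(N+4\operatorname{sh}^4\epsilon)=\tfrac43\epsilon^{10}+\cdots,\qquad N:=\operatorname{sh}^2(2\epsilon)\operatorname{sh}^2(i\epsilon)=-4\epsilon^4-\epsilon^6+\cdots.$$
Thus $\rho_{10}=4/3$ at a point where $Z=0$, a contradiction. $\square$
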